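\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1 \\ #2\end{bmatrix}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\ha}{\hat a}
\newcommand{\eop}{\hfill$\square$}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Elliptic Duality]{Elliptic Duality for Finite Multiple Harmonic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bradley's duality for finite multiple harmonic $q$-series to
nested sums of theta functions, with three free parameters for each
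summation index. The result and its companion for differences contain
the extensions due to Seki and Yamamoto, Sakugawa and Seki, and the
$q$-difference formula of Kawashima, as well as the $q$-analog of the
Maesaka--Seki--Watanabe formula. We also prove a converse. Apart from one
elementary family, every triangular matrix with non-zero entries that can
play the role of the Gaussian binomial coefficients in such a duality is,
up to scaling, a limit of the elliptic matrices used here.
\end{abstract}

\maketitle

\section{Introduction}

Write $[k]=(1-q^k)/(1-q)$. Bradley~\cite[Theorem 1]{Brad} proved that
\begin{equation}\label{Bradley}
 \sum_{n\ge k_1\ge\cdots\ge k_m\ge1}(-1)^{k_1+1}q^{k_1(k_1+1)/2}
 \qbinom{n}{k_1}\prod_{j=1}^m\frac{q^{(s_j-1)k_j}}{[k_j]^{s_j}}
 =\sum_{n\ge k_1\ge\cdots\ge k_l\ge1}\;\prod_{j=1}^l\frac{q^{k_j}}{[k_j]^{t_j}}
\end{equation}
whenever the positive integers $s_j$ and $t_j$ are related by the equality
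\begin{equation}\label{word}
 x^{s_1}\,yx^{s_2-1}\cdots yx^{s_m-1}=xy^{t_1-1}\cdots xy^{t_l-1}
\end{equation}
of non-commutative words. The case $m=1$ is due to Dilcher~\cite{Dil}, and
the limit $q\to1$ is Hoffman's identity~\cite{Hoff}.

Several extensions have since appeared. Kawashima~\cite{Kaw2} evaluated all
the $q$-differences of the nested sum on the left of~\eqref{Bradley}. Seki
and Yamamoto~\cite{SY} inserted one continuous parameter and obtained
identities of Ohno type. For $q=1$, Kawashima and Tanaka~\cite{KT} and
Sakugawa and Seki~\cite{SS} attached a polylogarithmic variable to each
index, and Kawashima~\cite{Kaw1} allowed a shift in each denominator as
well. More recently, Maesaka, Seki and Watanabe~\cite{MSW} found an
identity without binomial coefficients, whose connection with Hoffman's is
explained in~\cite{Yam}. Its $q$-analog is due to Tsuruta; see~\cite{TT}.

Here we show that~\eqref{Bradley} is a degenerate case of an identity
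between theta functions, in which each letter of the word carries three
free parameters (Theorem~\ref{thm:main}). The Gaussian binomial
coefficients are replaced by a matrix depending on $a$, $b$, $q$ and a nome
$p$, and duality becomes the interchange of $a$ and $b$. We then show that
this matrix is essentially the most general one possible
(Theorem~\ref{thm:converse}), and we lift Kawashima's difference formula to
the same level (Theorem~\ref{thm:diff}).

Two ingredients are known. The matrix is the elliptic well-poised Bailey
matrix~\cite{Spi,War}, which for $p=0$ goes back to Bressoud~\cite{Bre}.
The recurrence behind Theorem~\ref{thm:main} is a discrete form of the
intertwining relation for the Sklyanin algebra~\cite{Zab,DS}, with the
generators written in Rains's four-parameter form (see~\cite{Ros}); we give
a short proof in the normalization we need. To our knowledge its
application to~\eqref{Bradley} is new, as are
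Theorems~\ref{thm:converse} and~\ref{thm:diff}.

\section{Main Result}\label{sect:main}

Fix $|p|<1$ and $q\ne0$, and put
\[
 \theta(z):=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad
 (z)_k:=\prod_{j=0}^{k-1}\theta(zq^j),\qquad (z)_{-k}:=\frac1{(zq^{-k})_k}.
\]
Then $\theta(1/z)=-\theta(z)/z$, and $\theta(z)=1-z$ when $p=0$. Several
arguments indicate a product, as in $\theta(z,w)=\theta(z)\theta(w)$. A
\emph{letter} is a quadruple $\bu=(u_1,u_2,u_3,u_4)$ of non-zero complex
numbers. We write
\[
 |\bu|:=u_1u_2u_3u_4,\qquad \theta(\bu z):=\prod_{i=1}^4\theta(u_iz),\qquad
 \theta(z/\bu):=\prod_{i=1}^4\theta(z/u_i),
\]
and similarly $(\bu z)_k$ and $(z/\bu)_k$. Unless they are specialized,
parameters are generic. Matrices are lower triangular, with rows and
columns indexed by $0,1,2,\dots$, and sequences vanish at negative indices.

\begin{Def}\label{def:main}
For $0\le k\le n$, let
\begin{align*}
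 M_{a,b}(n,k)&:=\frac{\theta(aq^{2k})}{\theta(a)}\,
 \frac{(b)_{n+k}(b/a)_{n-k}}{(aq)_{n+k}(q)_{n-k}}\Big(\frac ba\Big)^k,\\
 S_a^{\bu}(n,k)&:=q^k\,\frac{\theta(aq^{2k})}{\theta(a)}\,
 \frac{(aq^{k+1}/\bu)_{n-k}}{(\bu q^k)_{n-k+1}}.
\end{align*}
For a word $w=\bu_1\cdots\bu_r$ and a sequence $f$, let
\begin{align*}
 Z_n[w;a;f]&:=\sum_{n=k_0\ge k_1\ge\cdots\ge k_r\ge0}f(k_r)
 \prod_{j=1}^rS^{\bu_j}_{aq^{-j}}(k_{j-1},k_j),\\
 A_n[w;a,b;f]&:=\sum_{k=0}^nM_{a,b}(n,k)\,Z_k[w;a;f].
\end{align*}
\end{Def}

\begin{Thm}\label{thm:main}
Let $w=\bu_1\cdots\bu_r$, where $|\bu_j|=abq^{1-2j}$ for $1\le j\le r$. Let
$f$ be any sequence, and let $g=M_{aq^{-r},bq^{-r}}f$. Then, for all $n\ge0$,
\[
 A_n[w;a,b;f]=Z_n[w;b;g].
\]
\end{Thm}

\begin{Ex}\label{ex:FT}
Take $r=1$ and $f=(1,0,0,\dots)$. Multiply by $\theta(\bu)$ and let
$u_4\to1$. Only the term $k_1=0$ survives on the right, and we get
\[
 \sum_{k=0}^nM_{a,b}(n,k)\frac{(a/\bu)_k}{(q\bu)_k}=\frac{(b/\bu)_n}{(q\bu)_n},
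 \qquad u_4=1,\quad|\bu|=ab/q.
\]
This is the summation of Frenkel and Turaev~\cite{FT}.
\end{Ex}

\begin{Ex}
Let $\bv$ be a letter with $v_4=1$ and $|\bv|=abq^{-2r-1}$, and put
\[
 z_n(a):=\sum_{n=k_0\ge\cdots\ge k_r\ge0}\frac{(aq^{-r}/\bv)_{k_r}}{(q\bv)_{k_r}}
 \prod_{j=1}^rS^{\bu_j}_{aq^{-j}}(k_{j-1},k_j).
\]
By Example~\ref{ex:FT}, Theorem~\ref{thm:main} takes the closed form
\[
 \sum_{k=0}^nM_{a,b}(n,k)\,z_k(a)=z_n(b).
\]
Besides $a,b,q,p$, this identity has $3r+2$ free parameters.
\end{Ex}

Define a bidiagonal matrix $L_a^\bu$ by
\begin{equation}\label{L}
 (L_a^\bu f)(k):=\frac{\theta(a)}{q^k\,\theta(aq^{2k})}
 \big\{\theta(\bu q^k)f(k)-\theta(aq^k/\bu)f(k-1)\big\}.
\end{equation}
Solving $L_a^\bu f=h$ recursively shows that $S_a^\bu$ is the inverse of
$L_a^\bu$. The case $r=1$ of Theorem~\ref{thm:main} is therefore
equivalent to
\begin{equation}\label{inter}
 M_{a,b}L_a^\bu=L_b^\bu M_{aq,bq},\qquad|\bu|=abq.
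\end{equation}

\section{Special Cases}\label{sect:special}

In this section $p=0$ and $0<q<1$, so that $(z)_k$ is the usual $q$-shifted
factorial. Let $E(n,k):=1/(q)_{n-k}$. For
$\ell=(\alpha,\beta,\gamma,\delta)\in\C^4$, put
$P(k):=\alpha q^{-k}+\beta+\gamma q^k$ and
\begin{align*}
 (D_\ell\varphi)(k)&:=P(k)\varphi(k)+(\delta-\gamma q^{k-1})\varphi(k-1),\\
 (D^*_\ell\psi)(n)&:=P(n)\psi(n)+(\delta-\alpha q^{-n})\psi(n-1).
\end{align*}

\begin{Cor}\label{cor:E}
For every $\ell\in\C^4$ we have $ED_\ell=D_\ell^*E$.
\end{Cor}

\noindent{\bf Proof.} In~\eqref{inter}, take
$\bu=(u_1,u_2,b/v,aqv/(u_1u_2))$, and let $a\to0$ and $b/a\to0$. Let $G$ be
the diagonal matrix with entries $(b/a)^k$. Then $M_{a,b}G^{-1}$ and
$M_{aq,bq}G^{-1}$ both tend to $E$. Moreover,
\[
 \frac ba\,\theta(aq^k/\bu)\to-q^k(v-u_1u_2q^{k-1}),\qquad
 \theta(bq^n/\bu)\to1-vq^n.
\]
Hence $GL_a^\bu G^{-1}\to D_\ell$ and $L_b^\bu\to D^*_\ell$, where
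$\ell=(1,-u_1-u_2,u_1u_2,v)$. These vectors span $\C^4$, and the assertion
is linear in $\ell$. \eop

\medskip
To compare with~\eqref{Bradley}, consider sequences indexed by the positive
integers. If $P(k)\ne0$ for all $k\ge1$, define
\begin{align*}
 (Bf)(n)&:=\sum_{k=1}^n(-1)^{k+1}q^{k(k+1)/2}\qbinom nk f(k),\\
 (T_\ell f)(n)&:=\sum_{k=1}^n\frac{f(k)}{P(k)}
   \prod_{i=k+1}^n\frac{(1-q^i)(\delta q^{-i}-\gamma/q)}{P(i)},\\
 (T^*_\ell g)(n)&:=\sum_{k=1}^n\frac{g(k)}{P(k)}
   \prod_{i=k+1}^n\frac{(1-q^i)(\alpha q^{-i}-\delta)}{P(i)}.
\end{align*}

\begin{Cor}\label{cor:B}
For any such $\ell_1,\dots,\ell_r$, we have
$BT_{\ell_1}\cdots T_{\ell_r}=T^*_{\ell_1}\cdots T^*_{\ell_r}B$.
\end{Cor}

\noindent{\bf Proof.} Restrict Corollary~\ref{cor:E} to sequences vanishing
at $0$. Substitute $\varphi(k)=(-1)^{k+1}q^{k(k+1)/2}f(k)/(q)_k$ and
$\psi(n)=g(n)/(q)_n$. Then $E$, $D_\ell^{-1}$ and $(D_\ell^*)^{-1}$ become
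$B$, $T_\ell$ and $T_\ell^*$. \eop

\begin{Rem}\label{rem:Bradley}
Let $x=(1,-1,0,0)/(1-q)$ and $y=(0,1,-1,0)/(1-q)$. Then
\begin{align*}
 T_xf(n)&=\frac{q^n}{[n]}f(n),& T_x^*g(n)&=\sum_{k=1}^n\frac{q^k}{[k]}g(k),\\
 T_yf(n)&=q^{-n}\sum_{k=1}^n\frac{q^k}{[k]}f(k),& T_y^*g(n)&=\frac{g(n)}{[n]}.
\end{align*}
The sequence $f_0(k)=q^{-k}$ satisfies $Bf_0=1$, by the $q$-binomial
theorem. Applying Corollary~\ref{cor:B} for the word~\eqref{word} to $f_0$
gives~\eqref{Bradley}.
\end{Rem}

\begin{Rem}
Put $\{k\}=[k]-\tau q^k$ and $\rho_n=\prod_{h=1}^n[h]/\{h\}$, and replace
$x$ by $x_\tau=x-(0,\tau,0,0)$. Then
\[
 T_{x_\tau}f(n)=\frac{q^n}{\{n\}}f(n),\qquad
 T^*_{x_\tau}g(n)=\rho_n\sum_{k=1}^n\frac{q^k}{\{k\}}\frac{g(k)}{\rho_k}.
\]
For $f=f_0+\tau T_{x_\tau}f_0$, a telescoping sum gives $Bf=\rho$. The
word~\eqref{word} now yields
\begin{multline*}
 \sum_{n\ge k_1\ge\cdots\ge k_m\ge1}(-1)^{k_1+1}q^{k_1(k_1+1)/2}\qbinom n{k_1}
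 \frac{[k_1][k_m]}{\{k_1\}\{k_m\}}
 \prod_{j=1}^m\frac{q^{(s_j-1)k_j}}{[k_j]\{k_j\}^{s_j-1}}\\
 =\rho_n\sum_{n\ge k_1\ge\cdots\ge k_l\ge1}\;
 \prod_{j=1}^l\frac{q^{k_j}}{\{k_j\}[k_j]^{t_j-1}}.
\end{multline*}
This is the generating function of the Ohno-type identities of Seki and
Yamamoto~\cite[Section 3]{SY}. Corollary~\ref{cor:B} permits a different
$\tau$ at each letter, whether it is $x$ or $y$.
\end{Rem}

\begin{Rem}
Taking $\ell_j=(1,-1,0,z_j)/(1-q)$ and $f(k)=z^k$, we find that
\begin{multline*}
 \sum_{n\ge k_0\ge\cdots\ge k_r\ge1}(-1)^{k_0+1}q^{k_0(k_0+1)/2}\qbinom n{k_0}
 z^{k_r}\prod_{j=1}^rz_j^{k_{j-1}-k_j}\frac{q^{k_j}}{[k_j]}\\
 =\sum_{n=k_0\ge\cdots\ge k_r\ge1}\big(1-(zq)_{k_r}\big)
 \prod_{j=1}^r(z_jq^{k_j+1})_{k_{j-1}-k_j}\frac{q^{k_j}}{[k_j]}.
\end{multline*}
For $z_1=0$ and $q\to1$, this is the polylogarithmic identity of Sakugawa
and Seki~\cite[Section 2.2]{SS}.
\end{Rem}

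\begin{Rem}
Letters may also be combined with their inverses. Fix $N\ge1$, keep only
the indices $0,\dots,N-1$, and let $\nu=(0,-q^N,1,0)$ and
$\sigma=(0,0,0,1)$. Write $\varphi(m)=(q)_{N-1-m}h(m)$ and
$\psi(n)=g(n)/(q)_n$. Then $D_\nu^{-1}D_\sigma$ and
$(D^*_\nu)^{-1}D^*_\sigma$ act by
\[
 h\mapsto q^{-m}\sum_{j<m}h(j),\qquad
 g\mapsto\frac{q^{-n}[n]}{[N-n]}\,g(n-1).
\]
Both images vanish at $0$, so $D_x^{-1}$ and $(D_x^*)^{-1}$ can be applied
to them; they act on $h$ as $T_x$ and on $g$ as $T_x^*$. Start from
$h=(1,0,0,\dots)$, for which $\psi=E\varphi$ gives $g=(q)_{N-1}$. Apply
$D_x^{-s_j}D_\nu^{-1}D_\sigma$ for $j=1,\dots,r$, and evaluate
$\psi=E\varphi$ at $N-1$. The result is
\[
 \sum_{0<m_1<\cdots<m_r<N}\;\prod_{j=1}^r\frac{q^{(s_j-1)m_j}}{[m_j]^{s_j}}
 =\sum\prod_{j=1}^r\frac1{[N-n_{j,1}]}\prod_{i=2}^{s_j}\frac{q^{n_{j,i}}}{[n_{j,i}]},
\]
where the last sum is over $0<n_{j,1}\le\cdots\le n_{j,s_j}<N$ with
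$n_{j,s_j}<n_{j+1,1}$. This is Tsuruta's $q$-analog of the
Maesaka--Seki--Watanabe formula, as stated in~\cite[Section 1]{TT}.
\end{Rem}

\section{Duality}\label{sect:dual}

Remark~\ref{rem:Bradley} shows why~\eqref{Bradley} holds. Conjugation by
$B$ turns the multiplication $T_x$ into a summation, and turns the
summation $T_y$ into a multiplication. Any matrix with these two properties
gives a duality for all words in $x$ and $y$, so it is natural to ask for
all such matrices.

\begin{Def}
A lower triangular matrix is a \emph{summation matrix} if its entries for
$n>k$ have the form $s_nt_k$; the diagonal is arbitrary. Let $K$ be a lower
triangular complex matrix with $K(n,k)\ne0$ for all $n\ge k\ge0$. We say
that $K$ \emph{admits a duality} if there are diagonal matrices $\Lambda$
and $\Lambda'$, each with distinct diagonal entries, such that
$K\Lambda K^{-1}$ and $K^{-1}\Lambda'K$ are summation matrices. Two
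matrices are \emph{equivalent} if they differ by non-zero scalings of rows
and columns.
\end{Def}

After a shift of its indices, $B$ admits a duality, with $\Lambda=T_x$ and
$\Lambda'=T_y^*$.

\begin{Thm}\label{thm:converse}
For generic parameters, $M_{a,b}$ admits a duality. Conversely, if $K$
admits a duality, then at least one of the following holds.
\begin{enumerate}
\item $K$ is an entrywise limit of matrices equivalent to matrices
$M_{a,b}$, where $a,b,q,p$ are allowed to vary.
\item $K$ is equivalent to the matrix with entries $\mu_n-\mu_{k-1}$
$(n\ge k)$, for some distinct numbers $\mu_{-1},\mu_0,\mu_1,\dots$.
\end{enumerate}
\end{Thm}

The matrices in (2) are merely twofold summations, since
$\mu_n-\mu_{k-1}=\sum_{j=k}^n(\mu_j-\mu_{j-1})$. They do admit a duality,
with diagonal entries $\mu_{k-1}$ for $\Lambda$ and $\mu_k$ for $\Lambda'$.
Indeed, telescoping shows that below the diagonal, the $(n,k)$ entries of
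$K\Lambda K^{-1}$ and $K^{-1}\Lambda'K$ are $\mu_{k-1}-\mu_{k+1}$ and
$\mu_n-\mu_{n-2}$.

Theorem~\ref{thm:converse} is modeled on Leonard's characterization of the
$q$-Racah polynomials~\cite{Leo}; see~\cite{FN} for a bidiagonal analog
and~\cite{Trio} for recent work on rational functions. The proof leads to a
symmetric biquadratic curve. The elliptic parametrization of such curves is
classical~\cite{Bax}, and they arise in a related interpolation problem
in~\cite{SZ}.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Everything follows from one recurrence.

\begin{Prop}\label{prop:inter}
The relation~\eqref{inter} holds.
\end{Prop}

Indeed, inverting $L_a^\bu$ and $L_b^\bu$ and replacing $(a,b)$ by
$(aq^{-j},bq^{-j})$ gives
\[
 M_{aq^{1-j},bq^{1-j}}\,S^{\bu_j}_{aq^{-j}}
 =S^{\bu_j}_{bq^{-j}}\,M_{aq^{-j},bq^{-j}},\qquad|\bu_j|=abq^{1-2j}.
\]
Using this for $j=1,\dots,r$ in turn proves Theorem~\ref{thm:main}. For the
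proposition we need a classical partial fraction identity~\cite[p.~451]{WW}.

\begin{Lem}\label{lem:res}
If $v_1\cdots v_Nz_1\cdots z_N=1$ and $N\ge2$, then
\[
 \sum_{j=1}^N\frac{\theta(v_1z_j,\dots,v_Nz_j)}{\prod_{i\ne j}\theta(z_j/z_i)}=0.
\]
\end{Lem}

\noindent{\bf Proof.} Let $p\ne0$. Since $\theta(pz)=-\theta(z)/z$, the
differential $\prod_i\{\theta(v_iz)/\theta(z/z_i)\}\,dz/z$ is invariant
under $z\mapsto pz$. Its residues on $\C^*/p^\Z$ are the terms of the sum,
up to a common non-zero factor. The case $p=0$ follows by continuity. \eop

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:inter}.} Put $\ha=aq$ and
\[
 \Pi_0=\theta\Big(bXY,\frac{bX}{\ha Y}\Big),\quad
 \Pi_1=\theta\Big(\ha XY,\frac XY\Big),\quad
 \Omega=\frac1Y\,\theta\Big(\ha Y^2,\frac YX,bXY,\ha XY,\frac{bX}{\ha Y}\Big).
\]
Apply Lemma~\ref{lem:res} with $v_i=u_i$ and
$(z_1,\dots,z_4)=(Y,1/(\ha Y),X,1/(bX))$, and multiply by $\Omega$. Using
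$\theta(1/z)=-\theta(z)/z$ and $\theta(\bu/z)=|\bu|z^{-4}\theta(z/\bu)$,
the four terms become, in order,
\begin{align*}
 \tau_1&=\frac1Y\,\theta(\bu Y)\,\theta\Big(\ha XY,\frac{bX}{\ha Y}\Big),&
 \tau_2&=-\frac b{\ha Y}\,\theta(\ha Y/\bu)\,\theta\Big(bXY,\frac XY\Big),\\
 \tau_3&=-\frac{\theta(\ha Y^2)\,\theta(\bu X)}{X\theta(bX^2)}\,\Pi_0,&
 \tau_4&=\frac{\theta(\ha Y^2)\,\theta(bX/\bu)}{X\theta(bX^2)}\,\Pi_1.
\end{align*}
Their sum is zero. Now let $X=q^n$ and $Y=q^k$ with $0\le k\le n$, and put
\[
 H=\frac{(b)_{n+k}(b/a)_{n-k-1}}{(aq)_{n+k+1}(q)_{n-k}}\Big(\frac ba\Big)^k.
\]
Directly from Definition~\ref{def:main},
\begin{equation}\label{contig}
\begin{aligned}
 \frac{\theta(a)}{\theta(aq^{2k})}M_{a,b}(n,k)
   &=H\,\theta\Big(\ha XY,\frac{bX}{\ha Y}\Big),\\
 \frac{\theta(a)}{\theta(aq^{2k+2})}M_{a,b}(n,k+1)
   &=\frac ba\,H\,\theta\Big(bXY,\frac XY\Big),\\
 \theta(b)\,M_{aq,bq}(n-i,k)&=H\,\theta(\ha Y^2)\,\Pi_i\qquad(i=0,1).
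\end{aligned}
\end{equation}
This includes $k=n$, where $\theta(X/Y)=0$. Hence the $(n,k)$ entry of
$M_{a,b}L_a^\bu$ is $H(\tau_1+\tau_2)$, and that of $L_b^\bu M_{aq,bq}$ is
$-H(\tau_3+\tau_4)$. These are equal. \eop

\section{Proof of Theorem~\ref{thm:converse}}

For the first assertion, take $\bu=(v,a/v,z,bq/z)$ and
$\bu'=(v',a/v',z,bq/z)$. By~\eqref{L}, the matrix
$\Lambda=L_a^\bu S_a^{\bu'}$ is diagonal. Its entries
$\theta(vq^k,aq^k/v)/\theta(v'q^k,aq^k/v')$ are distinct for generic
parameters. By~\eqref{inter},
$M_{a,b}\Lambda M_{a,b}^{-1}=L_b^\bu S_b^{\bu'}$. This is a summation
matrix, because $L_b^\bu$ is bidiagonal and the entries of $S_b^{\bu'}$ have
the form $s_nt_k$ for $n\ge k$. The same argument with the letters
$(v,b/v,z,aq/z)$ and $(v',b/v',z,aq/z)$ produces $\Lambda'$.

For the converse, let $K$ admit a duality. Denote the diagonal entries of
$\Lambda$ by $\lambda_k$ and those of $\Lambda'$ by $\mu_k$. Put
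\[
 R(n,k):=\frac{K(n,k)K(n-1,k+1)}{K(n-1,k)K(n,k+1)},\qquad0\le k\le n-2.
\]
These numbers are unchanged by equivalence. We can scale $K$ so that
$K(n,n)=K(n+1,n)=1$ for all $n$, and then every entry is a product of
values of $R$. So $R$ determines $K$ up to equivalence. Moreover, (1)
follows if $R$ is a pointwise limit of the corresponding arrays for
matrices $M_{a,b}$.

\begin{Lem}\label{lem:cross}
There are numbers $\alpha_n$ $(n\ge2)$ and $\beta_k$ $(k\ge0)$, with
$\alpha_n\ne\lambda_k$ and $\beta_k\ne\mu_n$ for $n>k$, such that
\begin{equation}\label{cross}
 R(n,k)=\frac{(\lambda_k-\alpha_n)(\lambda_{k+1}-\lambda_n)}
             {(\lambda_k-\lambda_n)(\lambda_{k+1}-\alpha_n)}
       =\frac{(\mu_n-\beta_k)(\mu_{n-1}-\mu_k)}
             {(\mu_n-\mu_k)(\mu_{n-1}-\beta_k)}.
\end{equation}
\end{Lem}

\noindent{\bf Proof.} The matrix $K\Lambda K^{-1}$ has diagonal entries
$\lambda_n$, and entries $s_nt_k$ below the diagonal. Multiplying it on the
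right by $K$ gives
\[
 (\lambda_k-\lambda_n)K(n,k)=s_n\sum_{j=k}^{n-1}t_jK(j,k),\qquad k\le n.
\]
In particular $s_n\ne0$ for $n\ge1$. Divide by $s_n$ and subtract the same
equation for $n-1$. With $\alpha_n=\lambda_{n-1}-s_{n-1}t_{n-1}$, we get
\[
 \frac{K(n,k)}{K(n-1,k)}=\frac{s_n}{s_{n-1}}\,
 \frac{\lambda_k-\alpha_n}{\lambda_k-\lambda_n},\qquad n\ge2,\quad k<n.
\]
Similarly, if $K^{-1}\Lambda'K$ has entries $s'_nt'_k$ below the diagonal,
then
\[
 (\mu_n-\mu_k)K(n,k)=t'_k\sum_{j=k+1}^nK(n,j)s'_j,
\]
so $t'_k\ne0$. With $\beta_k=\mu_{k+1}-s'_{k+1}t'_{k+1}$, we get
\[
 \frac{K(n,k)}{K(n,k+1)}=\frac{t'_k}{t'_{k+1}}\,
 \frac{\mu_n-\beta_k}{\mu_n-\mu_k},\qquad k<n.
\]
All the assertions follow from these two ratios. \eop

\medskip
By~\eqref{cross}, the conditions $R(n,k)=1$, $\alpha_n=\lambda_n$ and
$\beta_k=\mu_k$ are equivalent. So if $R(n,k)=1$ once, then $R(n,0)=1$ and
$\beta_0=\mu_0$. It follows that $\alpha_n=\lambda_n$ for every $n$, so $R$
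is identically $1$ and $K$ is equivalent to $M_{a,aq}$. From now on we
assume that $R$ never equals $1$.

On $\C^3$, use the bilinear form
$\langle x,y\rangle=x_1y_1-2x_0y_2-2x_2y_0$, and put
\[
 e(\xi,\eta):=\frac{(1,\ \xi+\eta,\ \xi\eta)}{\xi-\eta}.
\]
The map $e$ identifies the complement of the diagonal in $\PP^1\times\PP^1$
with the quadric $\langle x,x\rangle=1$, and $e(\eta,\xi)=-e(\xi,\eta)$.

\begin{Lem}\label{lem:linear}
There is a linear map $F$ of $\C^3$ such that
$Fe(\lambda_k,\lambda_{k+1})=e(\mu_k,\beta_k)$ for all $k\ge0$.
\end{Lem}

\noindent{\bf Proof.} Write $e_k=e(\lambda_k,\lambda_{k+1})$ and
$e'_k=e(\mu_k,\beta_k)$. Computing $(R+1)/(R-1)$ from each of the two
expressions in~\eqref{cross} gives
\begin{equation}\label{pair}
 \langle e_k,e(\lambda_n,\alpha_n)\rangle
 =\langle e'_k,e(\mu_n,\mu_{n-1})\rangle,\qquad k\le n-2.
\end{equation}
The polynomials $(z-\lambda_j)(z-\lambda_{j+1})$ for $j=0,1,2$ are linearly
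independent, as evaluation at $\lambda_1$ and $\lambda_2$ shows. Hence
$e_0,e_1,e_2$ is a basis. For the same reason, any three consecutive
vectors $e(\mu_n,\mu_{n-1})$ form a basis.

Define $F$ by $Fe_j=e'_j$ for $j=0,1,2$. Given $k$, expand $e_k$ in
$e_0,e_1,e_2$. Then~\eqref{pair} shows that $Fe_k-e'_k$ is orthogonal to
$e(\mu_n,\mu_{n-1})$ for all large $n$, so it is zero. \eop

\medskip
For any linear map $F$, let
\[
 \Phi_F(\xi,\eta):=\langle Fx,Fx\rangle-\langle x,x\rangle,\qquad
 x=(1,\xi+\eta,\xi\eta).
\]
This polynomial is symmetric, of degree at most two in each variable. For
the map of Lemma~\ref{lem:linear}, we have
$\Phi_F(\lambda_k,\lambda_{k+1})=0$ for all $k$.

\medskip
\noindent{\bf The case $\Phi_F=0$.} Here $F$ is orthogonal. By the standard
isomorphism $PGL_2(\C)\cong SO_3(\C)$, there is a M\"obius transformation
$g$ such that $Fe(\xi,\eta)=\pm e(g\xi,g\eta)$. The plus sign gives
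$\beta_k=g\lambda_{k+1}=\mu_{k+1}$, which Lemma~\ref{lem:cross} excludes.
The minus sign gives $\mu_k=g\lambda_{k+1}$ and $\beta_k=g\lambda_k$. Put
$\mu_{-1}=\beta_0$. Then the numbers $\mu_{-1},\mu_0,\dots$ are distinct,
and $\beta_k=\mu_{k-1}$. The last expression in~\eqref{cross} is now the
array $R$ of the matrix $(\mu_n-\mu_{k-1})$, so (2) holds.

\medskip
\noindent{\bf The case $\Phi_F\ne0$.} We will move $F$ slightly so that the
curve $\Phi_F=0$ becomes non-singular. Two lemmas are needed.

\begin{Lem}\label{lem:root}
For $k\ge1$, the polynomial $\Phi_F(\lambda_k,\eta)$ has degree two in
$\eta$, and its roots are $\lambda_{k-1}$ and $\lambda_{k+1}$.
\end{Lem}

\noindent{\bf Proof.} It vanishes at these two distinct points, so we need
only show that it is not identically zero. Suppose that
$\Phi_F(\lambda_j,\eta)$ is identically zero for some $j$. By symmetry,
$\Phi_F=(\xi-\lambda_j)(\eta-\lambda_j)\Psi$, where $\Psi$ has degree at
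most one in each variable. For every $k>j+1$, the polynomial
$\Psi(\lambda_k,\eta)$ has the two roots $\lambda_{k\pm1}$, and so
vanishes. Thus $\Psi=0$, a contradiction. \eop

\begin{Lem}\label{lem:dense}
The map $F$ is a limit of linear maps $F'$ such that $F'e_0=e'_0$ and
$\Phi_{F'}=0$ is a non-singular curve of bidegree $(2,2)$ in
$\PP^1\times\PP^1$.
\end{Lem}

\noindent{\bf Proof.} The maps with $F'e_0=e'_0$ form an affine space, in
which non-singularity is a Zariski open condition. So one example suffices.

Take a non-singular symmetric curve of bidegree $(2,2)$, such as
$\xi^2+\eta^2=1+2\xi^2\eta^2$. Move it by a M\"obius transformation of both
coordinates so that it contains $(\lambda_0,\lambda_1)$. Its equation can
be written $Q(1,\xi+\eta,\xi\eta)=0$ for a quadratic form $Q$. For small
$\varepsilon\ne0$, the form $\langle x,x\rangle+\varepsilon Q(x)$ is
non-degenerate, and hence equals $\langle F'x,F'x\rangle$ for some $F'$.
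Since $Q(e_0)=0$, both $F'e_0$ and $e'_0$ are unit vectors. Composing $F'$
with an orthogonal map, we can make them equal. \eop

\medskip
Fix $N\ge2$, and take $F'$ as in Lemma~\ref{lem:dense} and close to $F$.
Put $\lambda'_0=\lambda_0$ and $\lambda'_1=\lambda_1$. For $1\le k\le N$,
let $\lambda'_{k+1}$ be the root of $\Phi_{F'}(\lambda'_k,\eta)$ other than
$\lambda'_{k-1}$. For $0\le k\le N$, define $\mu'_k$ and $\beta'_k$ by
\[
 e(\mu'_k,\beta'_k)=F'e(\lambda'_k,\lambda'_{k+1});
\]
the right side is a unit vector. By Lemma~\ref{lem:root}, these numbers are
well defined for $F'$ near $F$, and tend to $\lambda_k,\mu_k,\beta_k$ as
$F'\to F$. Let $R'(n,k)$, for $n\le N$, be the last expression
in~\eqref{cross} formed with $\mu'$ and $\beta'$. Then $R'\to R$. It
remains to identify $R'$.

The curve $C$ defined by $\Phi_{F'}=0$ has genus one. Identify it with
$\C^*/p^\Z$, where $0<|p|<1$, so that $(\lambda_0,\lambda_1)$ corresponds
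to $z=1$. Let $\sigma$ be the involution of $C$ that swaps $\xi$ and
$\eta$, and let $\iota$ be the involution that interchanges the two points
with the same $\eta$. Both have fixed points, so both have the form
$z\mapsto\text{const}/z$. Thus, for some non-zero $q$ and $a$,
\[
 \sigma\iota(z)=qz,\qquad\sigma(z)=1/(aqz).
\]
Since $\sigma\iota$ sends $(\lambda'_{k-1},\lambda'_k)$ to
$(\lambda'_k,\lambda'_{k+1})$, the latter point is $z=q^k$.

Define rational functions $m$ and $\tilde m$ on $C$ by
$e(m,\tilde m)=F'e(\xi,\eta)$. Then $\tilde m=m\circ\sigma$, and
\[
 \mu'_k=m(q^k),\qquad\beta'_k=m\big(1/(aq^{k+1})\big).
\]
The map $(1:m+\tilde m:m\tilde m)$ from $C$ to $\PP^2$ has degree
$\deg m+\deg\tilde m=2\deg m$, where the degree is that of the pullback of
a line. It is also given by the components of $F'(1,\xi+\eta,\xi\eta)$,
whose poles are bounded by a divisor of degree four. Hence $\deg m\le2$. As
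$\mu'_0\ne\mu'_1$ and $C$ has genus one, $\deg m=2$. Therefore
$m(z)=m(1/(bz))$ for some $b$. Comparing zeros and poles,
\[
 \frac{m(z)-\beta'_k}{m(z)-\mu'_k}
 =c_k\,\frac{\theta(aq^{k+1}z,\ bz/(aq^{k+1}))}{\theta(z/q^k,\ bq^kz)}
\]
with $c_k$ independent of $z$.

Put $z=q^n$ with $k<n\le N$. None of the four theta functions vanishes,
since $\mu'_n\ne\mu'_k,\beta'_k$. By~\eqref{contig}, their quotient is
$M_{a,b}(n,k)/M_{a,b}(n,k+1)$, up to a factor independent of $n$. So $R'$
is given by the same theta quotient as the array $R$ of $M_{a,b}$. If
$a,b,q$ are not generic, we move them slightly, which changes this quotient
arbitrarily little. Letting $F'\to F$ and then $N\to\infty$ proves (1).
\eop

\section{Differences of the Nested Sums}

We now extend Theorem~\ref{thm:main} by a further parameter $c$ and a
second index. For integers $n$ and $m$, define
\[
 \Delta_{a,b,c}f(n,m):=\sum_{k=\max(m,0)}^nM_{a,b}(n,k)\,\chi_{a,c}(k,m)f(k),
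 \qquad
 \chi_{a,c}(k,m):=\frac{(aq/c)_{k-m}(a)_{k+m}}{(q)_{k-m}(c)_{k+m}}.
\]
This vanishes if $n<\max(m,0)$. If $c=a$ and $m\le0$, it equals
$(M_{a,b}f)(n)$.

With $X=q^n$, $V=q^m$ and $\epsilon=\theta(a,b)/\theta(c)$, put
\begin{align*}
 \omega&=\frac{b\,\theta(aV/\bu)}{aV\theta(aXV,cV^2/q)},\\
 \kappa_0(n,m)&=\epsilon\,\frac{\theta(\bu X)\,\theta(cXV)}{X\theta(bX^2,aXV)},\\
 \kappa_1(n,m)&=\epsilon\,\frac{\theta(bX/(cV))}{\theta(bX/(aV))}
 \bigg\{\frac{\theta(bX/\bu)}{X\theta(bX^2)}
 -\omega\,\theta\Big(\frac{bcXV}{aq}\Big)\bigg\},\\
 \kappa_2(n,m)&=\epsilon\,\omega\,\theta(bXV/q).
\end{align*}
Consider lattice paths with steps $(-1,0)$ and $(-1,-1)$. Give these steps
the weights $\kappa_1/\kappa_0$ and $\kappa_2/\kappa_0$ respectively,
evaluated where the step begins. The weight of a path is the product of the
weights of its steps, divided by the value of $\kappa_0$ at its end point.
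Let $W^\bu_{a,b,c}(n,m;n',m')$ be the total weight of all paths from
$(n,m)$ to $(n',m')$, including the empty path if the points coincide.

\begin{Thm}\label{thm:diff}
Let $w=\bu_1\cdots\bu_r$, where $|\bu_j|=a^2bq^{1-2j}/c$. Let $f$ be any
sequence, and put $h(k)=Z_k[w;a;f]$. Then, for $n_0\ge\max(m_0,0)$,
\[
 \Delta_{a,b,c}h(n_0,m_0)=\sum\Delta_{aq^{-r},bq^{-r},cq^{-r}}f(n_r,m_r)
 \prod_{j=1}^rW^{\bu_j}_{aq^{-j},bq^{-j},cq^{-j}}(n_{j-1},m_{j-1};n_j,m_j),
\]
where the sum is over integers $n_j,m_j$ $(1\le j\le r)$ with
$n_j\ge\max(m_j,0)$. Only finitely many terms are non-zero.
\end{Thm}

If $c=a$, then $\kappa_0$ and $-\kappa_1-\kappa_2$ are the entries of
$L_b^\bu$, so the case $c=a$, $m_0=0$ is Theorem~\ref{thm:main}. The proof
again rests on a single recurrence.

\begin{Prop}\label{prop:diff}
Let $|\bu|=a^2bq/c$ and $C=\Delta_{aq,bq,cq}f$. Then, for $n\ge\max(m,0)$,
\[
 \Delta_{a,b,c}(L_a^\bu f)(n,m)
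 =\kappa_0C(n,m)-\kappa_1C(n-1,m)-\kappa_2C(n-1,m-1).
\]
\end{Prop}

Solve this for $C(n,m)$ and iterate; the process stops because $C$ vanishes
when $n<\max(m,0)$. This expresses $\Delta_{aq,bq,cq}S_a^\bu$ as
$W^\bu_{a,b,c}\Delta_{a,b,c}$. Doing so for $\bu_1,\dots,\bu_r$ in turn
gives Theorem~\ref{thm:diff}.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:diff}.} Keep the notation
$\ha,\Pi_i,\Omega,\tau_i,H$ of Section~\ref{sect:proof}, and put
\[
 \Gamma_0=\theta(aYV,qY/V),\qquad\Gamma_1=\theta\big(cYV,\ha Y/(cV)\big).
\]
Apply Lemma~\ref{lem:res} as before, with the additional entries $v_5=cV$
and $z_5=1/(aV)$, and multiply by $\Omega\Gamma_0$. The five terms become
\begin{align*}
 \tau'_1&=\tau_1\,\theta(cYV,qY/V),&
 \tau'_2&=\tau_2\,\theta\big(aYV,\ha Y/(cV)\big),\\
 \tau'_3&=\tau_3\,\Gamma_0\,\frac{\theta(cXV)}{\theta(aXV)},&
 \tau'_4&=\tau_4\,\Gamma_0\,\frac{\theta(bX/(cV))}{\theta(bX/(aV))},
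\end{align*}
and
\[
 \tau'_5=-\frac{bqY\,\theta(aV/\bu)\,\theta(\ha Y^2)}
 {cV^2\,\theta(aXV,bX/(aV))}\;\Pi_1\,\theta(c/a)\,\Pi_0.
\]
Weierstrass's addition formula can be written as
\[
 \theta(c/a)\,\Pi_0=\frac{cV}{\ha Y\theta(cV^2/q)}
 \bigg\{\theta\Big(\frac{bX}{cV},\frac{bcXV}{\ha}\Big)\Gamma_0
 -\theta\Big(\frac{bX}{aV},\frac{bXV}q\Big)\Gamma_1\bigg\}.
\]
(Both sides are theta functions of $Y$ of order two with the same
multiplier, and they agree at $Y=1/(aV)$ and $Y=1/(cV)$.) Substituting this
in $\tau'_5$, the relation $\sum\tau'_i=0$ becomes
\begin{equation}\label{five}
 \tau'_1+\tau'_2=\epsilon^{-1}\theta(\ha Y^2)
 \big\{\kappa_0\Pi_0\Gamma_0-\kappa_1\Pi_1\Gamma_0-\kappa_2\Pi_1\Gamma_1\big\}.
\end{equation}

Now let $Y=q^k$, where $\max(m-1,0)\le k\le n$; no other $f(k)$ occurs in
the proposition. Put
\[
 J=\frac{(aq/c)_{k-m}(a)_{k+m}}{(q)_{k-m+1}(c)_{k+m+1}}.
\]
Then
\begin{gather*}
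 \chi_{a,c}(k,m)=J\,\theta(cYV,qY/V),\qquad
 \chi_{a,c}(k+1,m)=J\,\theta\big(aYV,\ha Y/(cV)\big),\\
 \chi_{aq,cq}(k,m-i)=J\,\Gamma_i\,\theta(c)/\theta(a)\qquad(i=0,1).
\end{gather*}
By these formulas and~\eqref{contig}, multiplying~\eqref{five} by $HJ$
gives the equality of the coefficients of $f(k)$ on the two sides of the
proposition. \eop

\medskip
In the notation of Section~\ref{sect:special}, the basic limit is as follows.

\begin{Cor}\label{cor:diff}
For $n\ge m\ge0$, let
\[
 C_\varphi(n,m)=\sum_{k=m}^n
 \frac{(-1)^{k-m}q^{(k-m)(k-m+1)/2}}{(q)_{n-k}(q)_{k-m}}\,\varphi(k),
\]
and use the same formula for $m=-1$. Then, for all $\ell\in\C^4$ and
$n\ge m\ge0$,
\[
 C_{D_\ell\varphi}(n,m)=P(n)C_\varphi(n,m)-\alpha q^{-n}C_\varphi(n-1,m)
 +(\delta-\gamma q^{m-1})C_\varphi(n-1,m-1).
\]
\end{Cor}

\noindent{\bf Proof.} In Proposition~\ref{prop:diff}, put $p=0$,
$f(k)=(c/b)^k\varphi(k)$ and $\bu=(u_1,u_2,ab/(cv),aqv/(u_1u_2))$. Let $a$,
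$c/a$ and $b/c$ tend to $0$. Then
$(a/c)^m\Delta_{a,b,c}f(n,m)\to C_\varphi(n,m)$. In terms of $\varphi$, the
operator $L_a^\bu$ tends to $D_\ell$ with $\ell=(1,-u_1-u_2,u_1u_2,v)$.
Moreover,
\[
 \kappa_0\to P(n),\qquad\kappa_1\to q^{-n},\qquad
 (a/c)\kappa_2\to u_1u_2q^{m-1}-v.
\]
Linearity in $\ell$ finishes the proof. \eop

\begin{Rem}
The $j$th $q$-difference of $\varphi$ at $m$, in the sense of~\cite{Kaw2},
is $(q)_jC_\varphi(m+j,m)$. Let $U_\varphi(m,j)$ be its product with
$\qbinom{m+j}m$. For $\ell=(1/q,-1,0,0)/(1-q)$ and
$\ell=(0,1,-q,-1)/(1-q)$, the sequence $\psi=D_\ell^{-1}\varphi$ is
respectively
\[
 \psi(k)=\frac{q^{k+1}}{[k+1]}\varphi(k),\qquad
 \psi(k)=\frac1{[k+1]}\sum_{i=0}^k\varphi(i).
\]
Corollary~\ref{cor:diff} then telescopes to
\[
 U_\psi(m,j)=\sum_{i=0}^j\frac{q^{m+i+1}\,U_\varphi(m,i)}{[m+j+1]},\qquad
 U_\psi(m,j)=\sum_{i=0}^m\frac{U_\varphi(i,j)}{[m+j+1]},
\]
respectively. The first rule, applied to $\varphi(k)=q^{-k-1}$, shows that
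$\psi(k)=1/[k+1]$ has $U_\psi(m,j)=1/[m+j+1]$. Iterating the two rules from
there gives the main theorem of Kawashima~\cite{Kaw2}.
\end{Rem}

\section{Final Remarks}

Theorem~\ref{thm:converse} assumes that no entry of $K$ on or below the
diagonal vanishes, so it says nothing about banded matrices. It also does
not list the limits that occur in (1). The proof shows that they are
governed by the degenerations of a symmetric biquadratic curve. For the
Gaussian binomial coefficients, $\lambda_{k+1}$ is a M\"obius function of
$\lambda_k$, and the curve is reducible.

Some neighboring results are not covered here. Kawashima's theorem for
$q=1$ in~\cite{Kaw1} extends to sequences with several indices, and the
Maesaka--Seki--Watanabe formula has versions of Schur type~\cite{Yam,TT}.
We do not know elliptic analogs of these. The duality for iterated
$q$-integrals conjectured by Hirose~\cite{Hir} and proved by
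Seki~\cite{Sek} is of a different kind: it reverses the order of the
letters, whereas~\eqref{Bradley} and Theorem~\ref{thm:main} preserve it.

\end{document}
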